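\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}

\title[Spaces of continuous functions on Eberlein compacta]{The square and Schroeder--Bernstein problems for spaces of continuous functions on Eberlein compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B26,46B03,46E15,03E02}
\keywords{Banach spaces of continuous functions; Eberlein compacta; Schroeder--Bernstein problem; strong colorings}


\begin{document}

\theoremstyle{plain}\newtheorem{teo}{Theorem}[section]
\theoremstyle{plain}\newtheorem{prop}[teo]{Proposition}
\theoremstyle{plain}\newtheorem{lem}[teo]{Lemma}
\theoremstyle{plain}\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}

\begin{abstract}
We solve in the negative the square problem and the Schroeder--Bernstein problem for weakly compactly generated spaces of the form $C(K)$. We construct in ZFC a scattered uniform Eberlein compactum $K$ of weight $\omega_2$ and height $\omega+1$ such that $C(K)\oplus C(K)$ is not even a quotient of $C(K)$. In fact, we obtain $2^{\omega_2}$ such compacta whose Cantor--Bendixson derivatives have the same cardinalities and whose function spaces are pairwise nonisomorphic. We also construct two scattered uniform Eberlein compacta whose function spaces embed complementably into each other and are not isomorphic.
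\end{abstract}

\maketitle

\begin{section}{Introduction}

The question of whether an infinite-dimensional Banach space $X$ must be isomorphic to its square $X\oplus X$ goes back to Banach. It is closely tied to the {\em Schroeder--Bernstein problem}, which asks if two Banach spaces are isomorphic whenever each is isomorphic to a complemented subspace of the other. Indeed, by the decomposition method of Pe\l czy\'nski \cite{Pelczynski}, this is the case if both spaces are isomorphic to their squares or if one of them is isomorphic to the $c_0$-sum of countably many copies of itself. Both problems have negative answers in general, the second by a theorem of Gowers \cite{Gowers}, and one would like to know what happens within the classical families of Banach spaces.

Consider the spaces $C(K)$ of real-valued continuous functions on an infinite compact Hausdorff space $K$. If $K$ is metrizable, the classification due to Bessaga and Pe\l czy\'nski \cite{BP} and to Milutin \cite{Milutin} shows that $C(K)$ is isomorphic to its $c_0$-sum, so that both problems have positive answers. Without metrizability, Semadeni \cite{Semadeni} proved that $C([0,\omega_1])$ is not isomorphic to its square. Later examples include a separable scattered compactum of Marciszewski \cite{Marciszewski}, the spaces with few operators of Koszmider \cite{Few} and a separable compact line of Kucharski \cite{Kucharski}. The Schroeder--Bernstein problem for $C(K)$ spaces was solved by Koszmider \cite{KoszmiderSB}, with a space that contains $\ell_\infty$ and is assembled from spaces with few operators.

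None of these counterexamples is weakly compactly generated. Recall that $C(K)$ is weakly compactly generated if and only if $K$ is an {\em Eberlein compactum}, i.e., if it is homeomorphic to a weakly compact subset of a Banach space \cite{AL}. If the Banach space can be taken to be a Hilbert space then $K$ is called a {\em uniform Eberlein compactum}. The function spaces of Eberlein compacta have plenty of projections and for this reason, as observed by Avil\'es and Kalenda \cite[Section~2]{AK} in connection with Milutin's Theorem, a problem that was solved using few operators has to be considered anew for this class.

The results available for Eberlein compacta resemble those of the metrizable case. The space $C(K)$ is isomorphic to its $c_0$-sum when $K$ is the ball of a Hilbert space with the weak topology \cite{AA} or the countable power of the one-point compactification of a discrete space \cite{Aviles}; this is what makes the decomposition method applicable in \cite{AK}. Moreover, Godefroy, Kalton and Lancien \cite{GKL} proved that $C(K)$ is isomorphic to some $c_0(I)$ if $K$ is an Eberlein compactum of finite height and weight less than $\omega_\omega$. For the next possible height, namely $\omega+1$, Rondo\v s \cite{Rondos} obtained isomorphic invariants from the Cantor--Bendixson derivatives and discussed to what extent height and cardinality can determine the isomorphism type. To our knowledge, it has remained open whether $C(K)$ is isomorphic to its square for every infinite Eberlein compactum $K$ and whether the Schroeder--Bernstein problem has a positive answer for such spaces. The goal of this paper is to answer both questions in the negative, using only scattered uniform Eberlein compacta and no additional set-theoretic axioms.

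Our compacta are built from spaces of cliques of bounded size in a graph. The graph is constructed in Section~\ref{sec:graphs} from a coloring theorem of Shelah \cite{Shelah}. The idea of controlling the operators on a nonseparable Banach space by means of a strong coloring is due to Shelah and Stepr\=ans \cite{SS} and it was carried over to reflexive spaces by Wark \cite{Wark}.

In Section~\ref{sec:compression} we attach to each vertex $\alpha$ of the graph a complemented subspace $X_\alpha$ of the function space $X$ and we prove that the compression of operators to $X_\alpha$ is approximately multiplicative, for most vertices $\alpha$. The dimension of $X_\alpha$ then plays a role similar to that of the dimension invariant in \cite{Semadeni}. This yields an Eberlein compactum $K$ of weight $\omega_2$ and height $\omega+1$ such that $C(K)\oplus C(K)$ is not a quotient of $C(K)$ (Theorem~\ref{thm:square}). By the result of \cite{GKL} quoted above, the height is the least possible for this weight. The same theorem gives $2^{\omega_2}$ isomorphism types that cannot be distinguished by the cardinalities of the derivatives. For general compact spaces of uncountable regular weight $\kappa$, the existence of $2^\kappa$ isomorphism types was recently established in \cite{KKM} using ladder system spaces.

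The Schroeder--Bernstein problem is handled in Section~\ref{sec:SB}, where we obtain scattered uniform Eberlein compacta $K$ and $L$ such that $C(K)$ is isomorphic to $C(K)\oplus C(L)\oplus C(L)$, but not to $C(K)\oplus C(L)$ (Theorem~\ref{thm:SB}). As in \cite{Gowers,KoszmiderSB}, the space is formed by a sequence of pairs of summands that are tied together more and more tightly. The final contradiction comes from the parity of a Fredholm index, a device used by Gowers and Maurey \cite{GM}.

\end{section}

\begin{section}{Graphs with prescribed patterns and spaces of cliques}
\label{sec:graphs}

Let us fix some conventions. Banach spaces are real, operators are linear and bounded and direct sums carry the sup norm; infinite direct sums are always $c_0$-sums. The Cantor--Bendixson derivatives of a compact space $K$ are denoted by $K^{(\alpha)}$ and the {\em height\/} of a scattered space $K$ is the least ordinal $\alpha$ with $K^{(\alpha)}=\emptyset$. By a {\em graph\/} on a set $\Gamma$ we mean a symmetric irreflexive relation on $\Gamma$. Related vertices are said to be {\em adjacent}, or to be {\em neighbors}, and a {\em clique\/} is a possibly empty set of pairwise adjacent vertices.

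In this section and in the next, $\theta$ denotes an infinite regular cardinal and $\kappa=\theta^{++}$. Besides the $\Delta$-system Lemma, we need two results of infinite combinatorics. The first is a consequence of the principle $\mathrm{Pr}_1(\theta^{++},\theta^{++},\theta^{++},\theta)$, proven by Shelah \cite{Shelah}, and the second is a particular case of the Free Set Theorem (see \cite{Hajnal}).

\begin{teo}\label{thm:Shelah}
There exists a map $c:[\kappa]^2\to\kappa$ with the following property: for every $\gamma<\kappa$ and every collection of $\kappa$ pairwise disjoint nonempty finite subsets of $\kappa$, there are distinct members $a$ and $b$ of the collection such that $c(\{\alpha,\beta\})=\gamma$, for all $\alpha\in a$ and $\beta\in b$.
\end{teo}

\begin{teo}\label{thm:freeset}
If $\mathcal A$ is a set of cardinality $\kappa$ and $h$ assigns to each $a\in\mathcal A$ a subset $h(a)$ of $\mathcal A$ with $\vert h(a)\vert\le\theta$, then $\mathcal A$ has a subset $\mathcal B$ of cardinality $\kappa$ such that $b\not\in h(a)$, for all distinct $a,b\in\mathcal B$.
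\end{teo}

We now describe the two properties of a graph that will be used later on.
\begin{defin}
Let a graph on a set $\Gamma$ of cardinality $\kappa$ be given. A {\em marked set\/} is a nonempty finite subset $a$ of $\Gamma$ together with a subset of $a$, whose elements are called {\em marked}. Two marked sets $a$ and $b$ are {\em matched\/} if they are disjoint and if, for $\alpha\in a$ and $\beta\in b$, the vertices $\alpha$ and $\beta$ are adjacent precisely when both are marked. We call the graph {\em generic\/} if, given finitely many collections $\mathcal A_1,\ldots,\mathcal A_n$, each consisting of $\kappa$ pairwise disjoint marked sets, we can choose $a_i\in\mathcal A_i$ so that $a_1,\ldots,a_n$ are pairwise matched. A subset $\Lambda$ of $\Gamma$ is called {\em large\/} if for every $B\subset\Gamma$ with $\vert B\vert\le\theta$ there are $\kappa$ vertices of $\Lambda$ having no neighbor in $B$.
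\end{defin}

\begin{prop}\label{thm:graph}
There exists a generic graph on $\kappa$ for which $\kappa$ can be partitioned into $\kappa$ large sets.
\end{prop}
\begin{proof}
For each $\beta<\kappa$ pick a surjection $e_\beta:\theta^+\to\beta+1$ and consider the collection $\mathcal Z=\big\{e_\beta[\xi]:\beta<\kappa,\ \xi<\theta^+\big\}$. It has cardinality $\kappa$, its members have cardinality at most $\theta$ and every subset of $\kappa$ of cardinality at most $\theta$ is contained in one of them. Partition $\kappa$ into $\kappa$ sets of cardinality $\kappa$ and let $z:\kappa\to\mathcal Z$ be a map that assumes every value $\kappa$ times on each set of the partition. Choose also distinct maps $\rho_\alpha:\theta^+\to\{0,1\}$, for $\alpha<\kappa$. There are only $\theta^+$ pairs $(D,H)$ with $D$ a finite subset of $\theta^+$ and $H\subset\{0,1\}^D$ and thus we may use these pairs as the values of the map $c$ of Theorem~\ref{thm:Shelah}. Given distinct $\alpha,\beta<\kappa$ with $c(\{\alpha,\beta\})=(D,H)$, we declare $\alpha$ and $\beta$ to be adjacent if:
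\[\rho_\alpha\vert_D\in H,\quad\rho_\beta\vert_D\in H,\quad\alpha\not\in z(\beta)\quad\text{and}\quad\beta\not\in z(\alpha).\]
Since $\alpha$ has no neighbor in $z(\alpha)$, all the sets of the partition are large.

We check first that a collection $\mathcal A$ of $\kappa$ pairwise disjoint marked sets has two matched members. For $a\in\mathcal A$, at most $\theta$ members of $\mathcal A$ intersect $\bigcup_{\alpha\in a}z(\alpha)$. By Theorem~\ref{thm:freeset} we can then assume that $\beta\not\in z(\alpha)$ whenever $\alpha$ and $\beta$ lie in distinct members of $\mathcal A$. For each $a\in\mathcal A$, pick a finite set $D\subset\theta^+$ such that the restrictions $\rho_\alpha\vert_D$, $\alpha\in a$, are distinct and let $H$ consist of those restrictions that correspond to marked elements of $a$. As $\kappa$ is regular, we can assume that the pair $(D,H)$ does not depend on $a$. Theorem~\ref{thm:Shelah} yields distinct $a,b\in\mathcal A$ with $c(\{\alpha,\beta\})=(D,H)$ for all $\alpha\in a$, $\beta\in b$ and these two sets are matched.

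Next, assume that every such collection $\mathcal A$ has $n$ pairwise matched members. We can then find in $\mathcal A$, by recursion, $\kappa$ disjoint groups of $n$ pairwise matched members. The union of each group is a marked set, in which an element is marked if it was marked originally. Two of these unions are matched and this gives $2n$ pairwise matched members of $\mathcal A$. Hence $\mathcal A$ has $n$ pairwise matched members, for all $n$.

Finally, given $\mathcal A_1,\ldots,\mathcal A_n$ as in the definition of a generic graph, choose recursively sets $a_i^\xi\in\mathcal A_i$, $i=1,\ldots,n$, $\xi<\kappa$, that are all pairwise disjoint. There exist $\xi_1,\ldots,\xi_n$ such that the marked sets $\bigcup_{i=1}^na_i^\xi$ with $\xi=\xi_1,\ldots,\xi_n$ are pairwise matched. The sets $a_i^{\xi_i}$, $i=1,\ldots,n$, are then pairwise matched.
\end{proof}

A collection of subsets of a set $I$ will always be endowed with the topology induced by $\{0,1\}^I$. Let us call a compact space {\em elementary\/} if it is homeomorphic to a closed subset of $\big\{F\subset I:\vert F\vert\le n\big\}$, for some set $I$ and some positive integer $n$. Finite products of elementary spaces are clearly elementary. Given a graph on $\Gamma$, a subset $\Lambda$ of $\Gamma$ and $n\ge1$, we obtain an elementary compact space by setting:
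\[K_n(\Lambda)=\big\{F\subset\Lambda:\text{$F$ is a clique and $\vert F\vert\le n$}\big\}.\]

\begin{lem}\label{thm:topology}
The one-point compactification of the disjoint union of a sequence $(L_k)_{k\ge1}$ of elementary compact spaces is a scattered uniform Eberlein compactum whose $\omega$-th derivative contains at most the point at infinity.
\end{lem}
\begin{proof}
Let the members of $L_k$ be sets with at most $n_k$ elements. In a collection of finite sets, the members of maximum size are isolated and therefore $L_k$ has height at most $n_k+1$. Now take distinct orthonormal vectors $e_k$ and $e_{k,\alpha}$ in a Hilbert space, map $F\in L_k$ to $\frac1k\big(e_k+\frac1{n_k}\sum_{\alpha\in F}e_{k,\alpha}\big)$ and map the point at infinity to zero. This defines a weakly continuous injection.
\end{proof}

\begin{lem}\label{thm:derivatives}
If the graph is generic and $\vert\Lambda\vert=\kappa$, then $K_n(\Lambda)$ has $\kappa$ isolated points and $K_n(\Lambda)^{(k)}$ has cardinality $\kappa$, for all $k<n$.
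\end{lem}
\begin{proof}
Every set $\Lambda'$ of $\kappa$ vertices contains $\kappa$ vertices that have $\kappa$ neighbors in $\Lambda'$. Otherwise, the regularity of $\kappa$ would allow us to select $\kappa$ pairwise nonadjacent vertices, which is impossible in a generic graph. Call a finite clique $F\subset\Lambda$ {\em rich\/} if $\kappa$ vertices of $\Lambda$ are adjacent to all the elements of $F$. The empty set is rich and, by what we have just seen, each rich clique has $\kappa$ rich extensions by one vertex. It follows by induction on $k$ that the rich cliques with $n-k$ elements belong to $K_n(\Lambda)^{(k)}$. There are $\kappa$ of them if $k<n$ and for $k=0$ they are isolated.
\end{proof}

\end{section}

\begin{section}{Compression of operators to a vertex}
\label{sec:compression}

Throughout the section we fix a generic graph on a set $\Gamma$ of cardinality $\kappa=\theta^{++}$. We need a class of function spaces that is wide enough to include also the subalgebras considered in Section~\ref{sec:SB}.

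Let $J$ be a set with $\vert J\vert\le\theta$ and, for each $j\in J$, let $\mathcal K_j$ be a nonempty collection of finite cliques that is closed under taking subsets. Set:
\[\Omega=\big\{(F,j):j\in J,\ F\in\mathcal K_j\big\}.\]
Each subset $V$ of $\Gamma$ defines an operator $P_V$ on $\ell_\infty(\Omega)$ by:
\[(P_Vf)(F,j)=f(F\cap V,j).\]
Note that $\Vert P_V\Vert\le1$ and $P_VP_W=P_{V\cap W}$. In particular, if $V\subset W$ then $\Vert f-P_Wf\Vert\le2\Vert f-P_Vf\Vert$.

\begin{defin}\label{thm:defcliquespace}
A closed subspace $X$ of $\ell_\infty(\Omega)$ is called a {\em clique space\/} with index set $J$ if the following conditions hold:
\begin{itemize}
\item[(a)] $P_V[X]$ is contained in $X$ and has density at most $\theta$, for every finite $V\subset\Gamma$;
\item[(b)] for all $f\in X$ and $\varepsilon>0$ there is a finite $V\subset\Gamma$ with $\Vert f-P_Vf\Vert<\varepsilon$.
\end{itemize}
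Given $\Lambda\subset\Gamma$ and $n\ge1$, we say that $X$ is {\em $n$-homogeneous on $\Lambda$\/} if, for each $j\in J$, the collection $\big\{F\in\mathcal K_j:F\subset\Lambda\big\}$ is equal either to $\{\emptyset\}$ or to $K_n(\Lambda)$.
\end{defin}
In all of our examples, condition (b) will be a consequence of uniform continuity. The symbol $P_V$ will be used for the corresponding operator on any clique space. For $\alpha\in\Gamma$, we define a projection $Q_\alpha$ and its range $X_\alpha$ by:
\[Q_\alpha=P_{\{\alpha\}}-P_\emptyset,\qquad X_\alpha=Q_\alpha[X].\]
Explicitly, $(Q_\alpha f)(F,j)$ equals $f(\{\alpha\},j)-f(\emptyset,j)$ if $\alpha\in F$ and it equals zero otherwise. We have $Q_\alpha P_V=0$ when $\alpha\not\in V$ and it follows from (b) that, for each $f\in X$, the set $\big\{\alpha\in\Gamma:Q_\alpha f\ne0\big\}$ is countable. Given an operator $T:X\to Y$ between clique spaces, its {\em compression\/} to the vertex $\alpha$ is the operator:
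\[T_\alpha=Q_\alpha T\vert_{X_\alpha}:X_\alpha\longrightarrow Y_\alpha.\]

\begin{defin}
Let $\Lambda$ be a large subset of $\Gamma$. A property is said to hold for {\em almost all\/} $\alpha\in\Lambda$ if there exists $B\subset\Gamma$ with $\vert B\vert\le\theta$ such that, among the vertices of $\Lambda$ with no neighbor in $B$, fewer than $\kappa$ fail the property.
\end{defin}
The conjunction of at most $\theta$ properties that hold for almost all $\alpha\in\Lambda$ again holds for almost all $\alpha\in\Lambda$. Moreover, since $\Lambda$ is large, such a property holds for at least one $\alpha\in\Lambda$. Here is our main estimate.

\begin{prop}\label{thm:key}
Let $T:X\to Y$ be an operator between clique spaces and $\Lambda$ be a large subset of $\Gamma$. If $Y$ is $n$-homogeneous on $\Lambda$, then
\[\Vert Q_\alpha T(\Id-Q_\alpha)\Vert\le\frac9n\Vert T\Vert,\]
for almost all $\alpha\in\Lambda$.
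\end{prop}
\begin{proof}
We can assume that $\Vert T\Vert=1$. Let $J_0$ be the set of those indices $j$ of $Y$ for which $\mathcal K_j$ contains $K_n(\Lambda)$. For $\alpha\in\Lambda$ and $y\in Y$, the norm of $Q_\alpha y$ is the supremum of $\vert y(\{\alpha\},j)-y(\emptyset,j)\vert$ over $j\in J_0$. As $\vert J_0\vert\le\theta$, it is enough to fix $j\in J_0$ and to prove that the functionals
\[\varphi_\alpha(f)=(Tf)(\{\alpha\},j)-(Tf)(\emptyset,j),\quad f\in X,\]
satisfy $\Vert\varphi_\alpha\circ(\Id-Q_\alpha)\Vert\le\frac9n$ for almost all $\alpha\in\Lambda$. Assume that this is false.

Let $B$ be a finite subset of $\Gamma$. For $\kappa$ vertices $\alpha\in\Lambda$ with no neighbor in $B$, there exists $w_\alpha\in X$ with $\Vert w_\alpha\Vert\le1$ and $\varphi_\alpha(w_\alpha-Q_\alpha w_\alpha)>\frac9n$. By condition (b) of Definition~\ref{thm:defcliquespace}, we can assume that $w_\alpha=P_{V_\alpha}w_\alpha$ for a finite set $V_\alpha$ containing $\alpha$. We now pass a few times to a subset of $\kappa$ of these vertices. First, we make the sets $V_\alpha$ form a $\Delta$-system whose root $R$ contains none of the vertices $\alpha$. Since $P_R[X]$ has density at most $\theta$, we have $Q_\alpha TP_R=0$ for all but at most $\theta$ vertices $\alpha$ and we discard the exceptions. The functions
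\[v_\alpha=w_\alpha-P_Rw_\alpha-Q_\alpha w_\alpha\]
then satisfy $\Vert v_\alpha\Vert\le4$ and $\varphi_\alpha(v_\alpha)>\frac9n$. Moreover, direct evaluation shows that for every point $(F,i)$ of the domain of $v_\alpha$:
\begin{equation}\label{eq:support}
v_\alpha(F,i)\ne0\Longrightarrow F\cap V_\alpha\not\subset R\ \text{ and }\ F\cap V_\alpha\ne\{\alpha\}.
\end{equation}
Pick a finite set $W_\alpha\supset V_\alpha$ with $\Vert Tv_\alpha-P_{W_\alpha}Tv_\alpha\Vert<\frac1{2n}$. We can assume that the sets $W_\alpha$ form a $\Delta$-system with root $R'\supset R$ and, after discarding finitely many vertices, that $V_\alpha\setminus R$ is contained in $a_\alpha=W_\alpha\setminus R'$. We regard $a_\alpha$ as a marked set whose only marked element is $\alpha$. In this way $B$ gives rise to two roots $R\subset R'$ and to a collection $\mathcal A$ of $\kappa$ pairwise disjoint marked sets.

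Perform this construction $n$ times, obtaining roots $R_k\subset R'_k$ and collections $\mathcal A_k$, $k=1,\ldots,n$, where at step $k$ we use $B=\bigcup_{l<k}R_l$. Remove from each $\mathcal A_k$ the finitely many members that intersect $R'_1\cup\ldots\cup R'_n$. The graph being generic, there are pairwise matched sets $a_k\in\mathcal A_k$. Denote by $\alpha_k$, $V_k$, $W_k$ and $v_k$ the objects associated to $a_k$. We have that $e=\{\alpha_1,\ldots,\alpha_n\}$ belongs to $K_n(\Lambda)$ and that $e\cap W_k=\{\alpha_k\}$, for all $k$.

We claim that the functions $v_k$ have pairwise disjoint supports. Suppose that $v_k$ and $v_l$, with $k<l$, are both nonzero at $(F,i)$. By \eqref{eq:support}, the clique $F$ intersects both $a_k$ and $a_l$. These sets are matched and thus $F\cap a_k=\{\alpha_k\}$ and $F\cap a_l=\{\alpha_l\}$. As $F\cap V_k\ne\{\alpha_k\}$ and $V_k\setminus R_k\subset a_k$, the clique $F$ must contain a vertex of $R_k$. This is impossible, since $\alpha_l$ is not in $R_k$ and has no neighbor in $R_k$.

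It follows from the claim that $\Vert v_1+\cdots+v_n\Vert\le4$. Consider now the functional $\psi(y)=y(e,j)-y(\emptyset,j)$ on $Y$, whose norm is at most $2$. Since $\psi(P_{W_k}Tv_k)=\varphi_{\alpha_k}(v_k)$, we get $\psi(Tv_k)>\frac9n-\frac1n$ for all $k$. Hence
\[8<\psi\big(T(v_1+\cdots+v_n)\big)\le2\Vert v_1+\cdots+v_n\Vert\le8,\]
which is a contradiction.
\end{proof}

\begin{cor}\label{thm:compression}
Let $X$ and $Y$ be clique spaces that are $n$-homogeneous on a large set $\Lambda$ and let $T:X\to Y$ and $S:Y\to X$ be operators. For almost all $\alpha\in\Lambda$ we have:
\begin{itemize}
\item[(a)] $T_\alpha=P_{\{\alpha\}}T\vert_{X_\alpha}$ and, in particular, $\Vert T_\alpha\Vert\le\Vert T\Vert$;
\smallskip
\item[(b)] $\Vert\Id-S_\alpha T_\alpha\Vert\le\Vert\Id-ST\Vert+\frac9n\Vert S\Vert\Vert T\Vert$.
\end{itemize}
\end{cor}
\begin{proof}
A clique occurring in the domain of the functions of $X$ has at most $n$ vertices in $\Lambda$. Therefore any finite sum of vectors taken from the unit balls of the spaces $X_\alpha$, for distinct $\alpha\in\Lambda$, has norm at most $n$. It follows that $\sum_{\alpha\in\Lambda}\Vert\varphi\vert_{X_\alpha}\Vert\le n\Vert\varphi\Vert$ for all $\varphi\in X^*$, so that $\varphi$ vanishes on $X_\alpha$ for all but countably many $\alpha\in\Lambda$. Applying this to the functionals $f\mapsto(Tf)(\emptyset,j)$, we see that $P_\emptyset T$ vanishes on $X_\alpha$ for all but at most $\theta$ vertices $\alpha\in\Lambda$. This proves (a). To prove (b), write
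\[\Id-S_\alpha T_\alpha=(\Id-ST)_\alpha+Q_\alpha S(\Id-Q_\alpha)T\vert_{X_\alpha}\]
and use (a) for the operator $\Id-ST$ and Proposition~\ref{thm:key} for $S$.
\end{proof}

We will use Corollary~\ref{thm:compression} together with the following consequence of the Neumann series: if $\Vert\Id-ST\Vert\le\frac12$ and $\Vert\Id-TS\Vert\le\frac12$, then $T$ is an isomorphism and $\Vert T^{-1}\Vert\le2\Vert S\Vert$.

\subsection{Spaces that are not isomorphic to their squares}

The first application is obtained by comparing the dimensions of the spaces $X_\alpha$. We denote by $X^p$ the direct sum of $p$ copies of $X$.

\begin{teo}\label{thm:square}
To each nonempty subset $A$ of $\omega_2$ one can associate a scattered uniform Eberlein compactum $K_A$ of weight $\omega_2$ in such a way that:
\begin{itemize}
\item[(a)] $K_A^{(k)}$ has cardinality $\omega_2$ for all $k<\omega$ and $K_A^{(\omega)}$ is a singleton;
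\smallskip
\item[(b)] for nonempty $A,B\subset\omega_2$ and positive integers $p$ and $q$, there exists an operator from $C(K_B)^q$ onto $C(K_A)^p$ if and only if $A\subset B$ and $p\le q$.
\end{itemize}
\end{teo}
\begin{proof}
Take $\theta=\omega$ and consider the graph on $\kappa=\omega_2$ given by Proposition~\ref{thm:graph}. Let $\Lambda_{n,\xi}$, with $n\ge1$ and $\xi<\omega_2$, be pairwise disjoint large sets. Set $\Lambda_n^A=\bigcup_{\xi\in A}\Lambda_{n,\xi}$ and let $K_A$ be the one-point compactification of the disjoint union of the spaces $K_n(\Lambda_n^A)$, $n\ge1$. By Lemmas~\ref{thm:topology} and \ref{thm:derivatives}, $K_A$ is a scattered uniform Eberlein compactum satisfying (a). It has cardinality $\omega_2$ and $\omega_2$ isolated points, so that its weight is $\omega_2$. If $A\subset B$, then $K_A$ is a closed subspace of $K_B$ and the sufficiency of the condition in (b) follows by taking restrictions.

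To prove necessity, we regard $Y=C(K_A)^p$ as a space of functions on the set $\Omega$ determined by:
\[J=\{1,2,\ldots,\infty\}\times\{1,\ldots,p\},\quad\mathcal K_{(n,i)}=K_n(\Lambda_n^A),\quad\mathcal K_{(\infty,i)}=\{\emptyset\}.\]
For finite $V$, the operator $P_V$ is induced by a continuous retraction of $K_A$ onto a countable subset. Moreover, a continuous function on $K_A$ is uniformly continuous on each $K_n(\Lambda_n^A)$ and its oscillation on this set tends to zero as $n\to\infty$. Thus $Y$ is a clique space and it is $n$-homogeneous on $\Lambda_{n,\xi}$, for all $n$ and $\xi$. The same applies to $X=C(K_B)^q$.

Let $T:X\to Y$ be a surjective operator and let $d>0$ be such that every $y\in Y$ has a preimage of norm at most $d\Vert y\Vert$. Fix $\xi\in A$ and $n>9d\Vert T\Vert$ and pick $\alpha\in\Lambda_{n,\xi}$ satisfying the inequality in Proposition~\ref{thm:key}. If $y\in Y_\alpha$ has norm one and $y=Tx$ with $\Vert x\Vert\le d$, then:
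\[\Vert y-T_\alpha Q_\alpha x\Vert=\Vert Q_\alpha T(\Id-Q_\alpha)x\Vert<1.\]
The space $Y_\alpha$ has dimension $p$ and, for each proper subspace of a finite-dimensional normed space, there is a unit vector at distance one from it. Hence $T_\alpha$ is surjective. On the other hand, the dimension of $X_\alpha$ is $q$ if $\xi\in B$ and it is zero otherwise. We conclude that $\xi\in B$ and $p\le q$.
\end{proof}

\begin{cor}\label{thm:corsquare}
There exists a uniform Eberlein compactum $K$ of weight $\omega_2$ and height $\omega+1$ such that the spaces $C(K)^p$, $p\ge1$, are pairwise nonisomorphic. In particular, $C(K)$ is isomorphic neither to its square nor to its $c_0$-sum. Moreover, such compacta yield $2^{\omega_2}$ pairwise nonisomorphic spaces $C(K)$.\qed
\end{cor}

\begin{rem}
Denote by $C_p(K)$ the space $C(K)$ endowed with the topology of pointwise convergence. By the Closed Graph Theorem, a continuous linear map from $C_p(K)$ to $C_p(K)\times C_p(K)$ is bounded. Thus, for $K=K_A$, no such map is surjective.
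\end{rem}

We do not know if one can prove in ZFC that there exists an Eberlein compactum $K$ of weight $\omega_1$ with $C(K)$ not isomorphic to its square.

\end{section}

\begin{section}{Mutually complemented spaces that are not isomorphic}
\label{sec:SB}

Corollary~\ref{thm:compression} allows one to place a sequence of spaces side by side in such a way that an isomorphism has to handle each of them separately. The main task of this section is therefore to obtain the following quantitative failure of the Schroeder--Bernstein property.

\begin{prop}\label{thm:quantitative}
For every positive integer $M$ there exist an elementary compact space $\Pi$ with $\vert\Pi\vert<\omega_\omega$, a countable set $J$ and a closed subalgebra $X$ of $C\big(\Pi,c_0(J)\big)$ such that:
\begin{itemize}
\item[(a)] there is an isomorphism from $X$ onto $X\oplus C(\Pi)\oplus C(\Pi)$ which, together with its inverse, has norm at most $4$;
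\smallskip
\item[(b)] there is no isomorphism $T$ from $X$ onto $X\oplus C(\Pi)$ with $\Vert T\Vert\Vert T^{-1}\Vert\le M$.
\end{itemize}
\end{prop}

We begin with the definition of these objects. Fix $M$ and set:
\[N=11M,\quad r=3N,\quad n=18rM.\]
Let $\kappa_0=\omega$ and $\kappa_i=\kappa_{i-1}^{++}$, for $i=1,\ldots,r$. Let $\Gamma_i$ be a set of cardinality $\kappa_i$ endowed with a graph given by Proposition~\ref{thm:graph} for $\theta=\kappa_{i-1}$; note that $\Gamma_i$ itself is large. We set:
\[\Pi_i=K_n(\Gamma_i),\qquad\Pi=\Pi_1\times\cdots\times\Pi_r.\]
For $V\subset\Gamma_i$ and a vector-valued function $f$ on $\Pi$, we denote by $P^i_Vf$ the function obtained by replacing the variable $x_i$ with $x_i\cap V$ and we write $Q^i_\alpha=P^i_{\{\alpha\}}-P^i_\emptyset$. All of these operators commute. For $\alpha\in\Gamma_i$, let $\chi^i_\alpha$ be the characteristic function of $\big\{x\in\Pi:\alpha\in x_i\big\}$.

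Consider the following three subalgebras of $\R^2$:
\[\Delta_1=\R\times\{0\},\quad\Delta_2=\{0\}\times\R,\quad\Delta_3=\big\{(t,t):t\in\R\big\}.\]
We extend this list periodically by setting $\Delta_{i+3}=\Delta_i$ and for $m\in\omega$ we define:
\[A_m=\big\{f\in C(\Pi,\R^2):\text{$f(x)\in\Delta_i$ whenever $1\le i\le\min\{m,r\}$ and $x_i=\emptyset$}\big\}.\]
Thus $A_0=C(\Pi)\oplus C(\Pi)$ and $A_m=A_r$, for $m\ge r$. Each $A_m$ is a closed subalgebra of $C(\Pi,\R^2)$ that is invariant under all the operators $P^i_V$. Let $Z$ be the $c_0$-sum of countably infinitely many copies of each of the closed algebras $P^m_\emptyset[A_{m-1}]$ and $P^m_\emptyset[A_m]$, $m=1,\ldots,r$, and set:
\[X=\Big(\bigoplus_{m\in\omega}A_m\Big)\oplus Z,\qquad Y=X\oplus C(\Pi).\]
Listing the real coordinates of all the summands, we identify $X$ with a closed subalgebra of $C\big(\Pi,c_0(J)\big)$, where $J$ is countable, and similarly for $Y$. The coordinates that belong to the summands $A_m$ define a subspace $E=c_0(\omega,\R^2)$ of $c_0(J)$.

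\begin{lem}\label{thm:shift}
The space $X$ satisfies condition (a) of Proposition~\ref{thm:quantitative}.
\end{lem}
\begin{proof}
For $1\le m\le r$, the projection $P^m_\emptyset$ has the same kernel $H_m$ in $A_{m-1}$ and in $A_m$. The map $f\mapsto(f-P^m_\emptyset f,P^m_\emptyset f)$ defines isomorphisms
\[A_{m-1}\longrightarrow H_m\oplus P^m_\emptyset[A_{m-1}],\qquad A_m\longrightarrow H_m\oplus P^m_\emptyset[A_m]\]
which, together with their inverses, have norm at most $2$. For $m>r$, set $H_m=A_r$. The second summands above are absorbed isometrically by $Z$ and therefore both
\[X=\Big(\bigoplus_{m\ge1}A_{m-1}\Big)\oplus Z\quad\text{and}\quad X'=\Big(\bigoplus_{m\ge1}A_m\Big)\oplus Z\]
are isomorphic to $\big(\bigoplus_{m\ge1}H_m\big)\oplus Z$, with the same bounds. Since $X$ is isometric to $X'\oplus A_0$, the conclusion follows.
\end{proof}

Now we show that an isomorphism from $X$ onto $Y$ with small distortion induces an isomorphism from $E$ onto $E\oplus\R$ that nearly preserves the three subalgebras $\Delta_\tau$. Let $F$ be the subspace of $E$ consisting of the sequences that vanish at all $m<r$ and, for $\tau=1,2,3$, let $F_\tau$ consist of the elements of $F$ with all terms in $\Delta_\tau$. We denote by $\pi$ the coordinate projection onto $F$, regardless of its domain.

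\begin{lem}\label{thm:induced}
Let $T:X\to Y$ be an isomorphism with inverse $S$ and assume that $\Vert T\Vert\Vert S\Vert\le M$. There exists an isomorphism $T^0$ from $E$ onto $E\oplus\R$ such that $\Vert(T^0)^{-1}\Vert\le2\Vert S\Vert$ and
\begin{equation}\label{eq:nearlyinvariant}
\operatorname{dist}(\pi T^0v,F_\tau)\le\frac{\Vert T\Vert}N\Vert v\Vert,
\end{equation}
for $\tau=1,2,3$ and all $v\in F_\tau$.
\end{lem}
\begin{proof}
Set $X^r=X$, $Y^r=Y$, $T^r=T$ and $S^r=S$; in this proof superscripts are indices. We will choose vertices $\alpha_i\in\Gamma_i$ in the order $i=r,r-1,\ldots,1$ and define:
\begin{gather*}
X^{i-1}=Q^i_{\alpha_i}[X^i],\qquad Y^{i-1}=Q^i_{\alpha_i}[Y^i],\\
T^{i-1}=Q^i_{\alpha_i}T^i\vert_{X^{i-1}},\qquad S^{i-1}=Q^i_{\alpha_i}S^i\vert_{Y^{i-1}}.
\end{gather*}
Suppose that $\alpha_l$ has been chosen for all $l>i$. An element of $X^i$ is the product of $\prod_{l>i}\chi^l_{\alpha_l}$ by a continuous $c_0(J)$-valued function of $(x_1,\ldots,x_i)$, with which it can be identified isometrically. In this way $X^i$ becomes a clique space for the graph on $\Gamma_i$, with index set $\Pi_1\times\cdots\times\Pi_{i-1}\times J$ and with all the collections $\mathcal K_j$ equal to $\Pi_i$. Indeed, the index set has cardinality at most $\kappa_{i-1}$, the space $X^i$ is invariant under the operators $P^i_V$ and, for finite $V$, the space $P^i_V[X^i]$ embeds into a finite power of $C\big(\Pi_1\times\cdots\times\Pi_{i-1},c_0(J)\big)$. The same holds for $Y^i$ and both spaces are $n$-homogeneous on $\Gamma_i$.

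Consider the set $\mathcal G_i$ of the elements of $X$ that have the form
\[v\prod_{l<i}\chi^l_{\beta_l}\prod_{l>i}\chi^l_{\alpha_l},\quad\text{with $v\in E$ and $\beta_l\in\Gamma_l$}.\]
This set has density at most $\kappa_{i-1}$. Each $y\in Y$ satisfies $y=P^i_Vy$ for some countable set $V$ and hence there exists $V_i\subset\Gamma_i$ with $\vert V_i\vert\le\kappa_{i-1}$ such that $Tg=P^i_{V_i}Tg$, for all $g\in\mathcal G_i$. We choose $\alpha_i\in\Gamma_i\setminus V_i$ so that the conclusions of Corollary~\ref{thm:compression} hold for the pair $(T^i,S^i)$ and for the pair $(S^i,T^i)$. This completes the recursion.

By item (a) of that corollary, $\Vert T^i\Vert\le\Vert T\Vert$ and $\Vert S^i\Vert\le\Vert S\Vert$ for all $i$. By item (b), both $\Id-S^0T^0$ and $\Id-T^0S^0$ have norm at most $\frac{9rM}n=\frac12$. Thus $T^0:X^0\to Y^0$ is an isomorphism and $\Vert(T^0)^{-1}\Vert\le2\Vert S\Vert$. Set $\chi=\prod_{l=1}^r\chi^l_{\alpha_l}$ and $e=\big(\{\alpha_1\},\ldots,\{\alpha_r\}\big)$. The functions in each summand of $Z$ do not depend on one of the variables and are therefore annihilated by $Q^1_{\alpha_1}\cdots Q^r_{\alpha_r}$. On the other hand, $\chi(x)=0$ whenever some $x_l$ is empty, so that $v\chi\in X$ for all $v\in E$. It follows that the map $v\mapsto v\chi$ identifies $E$ with $X^0$ and $E\oplus\R$ with $Y^0$. Using item (a) of Corollary~\ref{thm:compression} once more, we see that $T^0$ is the restriction of $P^1_{\{\alpha_1\}}\cdots P^r_{\{\alpha_r\}}T$, which under these identifications means that:
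\[T^0v=\big(T(v\chi)\big)(e),\quad v\in E.\]

It remains to prove \eqref{eq:nearlyinvariant}. Fix $\tau$ and $v\in F_\tau$ and let $I$ be the set of the $N$ indices $i\le r$ with $\Delta_i=\Delta_\tau$. For $i\in I$, the function
\[g_i=v\prod_{l\ne i}\chi^l_{\alpha_l}\]
vanishes when $x_l=\emptyset$ for some $l\ne i$ and all of its values lie in $F_\tau$. Hence $g_i$ belongs to $X$ and thus to $\mathcal G_i$. Since $\alpha_i\not\in V_i$, the value of $Tg_i$ at $e$ does not change if the $i$-th coordinate of $e$ is replaced with $\emptyset$. The definition of $A_r$ then yields:
\[\pi\big((Tg_i)(e)\big)\in F_\tau.\]
Finally, $g_i-v\chi$ can be nonzero at $x$ only if $i$ is the unique index $l$ with $\alpha_l\not\in x_l$. These $N$ functions therefore have disjoint supports and:
\[\Big\Vert v\chi-\frac1N\sum_{i\in I}g_i\Big\Vert\le\frac{\Vert v\Vert}N.\]
We obtain \eqref{eq:nearlyinvariant} by applying $T$, evaluating at $e$ and applying $\pi$.
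\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:quantitative}]
Condition (a) is Lemma~\ref{thm:shift}. Assume that (b) fails and let $T$, $S$ and $T^0$ be as in Lemma~\ref{thm:induced}. Writing $F=F_1\oplus F_2=c_0\oplus c_0$, we represent the operator $U=\pi T^0\vert_F$ by a $2\times2$ matrix $(U_{kl})$ of operators on $c_0$. Set $\eta=\frac{\Vert T\Vert}N$. For $\tau=1$ and $\tau=2$, inequality \eqref{eq:nearlyinvariant} gives $\Vert U_{21}\Vert\le\eta$ and $\Vert U_{12}\Vert\le\eta$. For $\tau=3$, it gives
\[\Vert(U_{11}+U_{12})-(U_{21}+U_{22})\Vert\le2\eta,\]
so that $\Vert U_{11}-U_{22}\Vert\le4\eta$. The diagonal operator $\widetilde U=U_{11}\oplus U_{11}$ thus satisfies:
\[\Vert\widetilde U-U\Vert\,\Vert(T^0)^{-1}\Vert\le5\eta\cdot2\Vert S\Vert\le\frac{10M}N<1.\]
It follows that $T^0+(\widetilde U-U)\pi$ is an isomorphism from $E$ onto $E\oplus\R$. As $F$ has finite codimension in both of these spaces, $T^0-U\pi$ has finite rank. Hence
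\[\widetilde U\pi:E\longrightarrow E\oplus\R\]
is a finite rank perturbation of an isomorphism and it is therefore a Fredholm operator of index zero. However, its kernel has the even dimension $2r+2\dim\ker U_{11}$, while its range has the odd codimension $2r+1+2\dim\big(c_0/U_{11}[c_0]\big)$. This is a contradiction.
\end{proof}

We are ready to put the pieces together.
\begin{teo}\label{thm:SB}
There exist scattered uniform Eberlein compacta $K$ and $L$ such that $C(K)$ is isomorphic to $C(K)\oplus C(L)\oplus C(L)$ and it is not isomorphic to $C(K)\oplus C(L)$. In particular, if $K'$ denotes the disjoint union of $K$ and $L$, then the weakly compactly generated spaces $C(K)$ and $C(K')$ are not isomorphic, although each is isomorphic to a complemented subspace of the other.
\end{teo}
\begin{proof}
For $M\ge1$, denote by $\Pi(M)$, $J(M)$ and $X(M)$ the objects given by Proposition~\ref{thm:quantitative}. Apply Proposition~\ref{thm:graph} with $\theta=\omega_{\omega+1}$ and pick pairwise disjoint large sets $\Lambda_M$, $M\ge1$. We define:
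\[\mathcal X=\bigoplus_{M\ge1}C\big(K_M(\Lambda_M),X(M)\big),\qquad\mathcal D=\bigoplus_{M\ge1}C\big(K_M(\Lambda_M)\times\Pi(M)\big).\]
The bounds in Proposition~\ref{thm:quantitative}~(a) do not depend on $M$ and therefore $\mathcal X$ is isomorphic to $\mathcal X\oplus\mathcal D\oplus\mathcal D$.

Let us show that $\mathcal X$ is not isomorphic to $\mathcal Y=\mathcal X\oplus\mathcal D$. We regard $\mathcal X$ as a clique space whose index set is the disjoint union of the sets $\Pi(M)\times J(M)$, with $\mathcal K_j=K_M(\Lambda_M)$ for $j\in\Pi(M)\times J(M)$. In the same way $\mathcal Y$ is a clique space. Both are $M$-homogeneous on $\Lambda_M$ and, for $\alpha\in\Lambda_M$, the spaces $\mathcal X_\alpha$ and $\mathcal Y_\alpha$ are isometric to $X(M)$ and to $X(M)\oplus C\big(\Pi(M)\big)$, respectively. Suppose that $T:\mathcal X\to\mathcal Y$ is an isomorphism with inverse $S$ and take $M\ge18\Vert T\Vert\Vert S\Vert$. By Corollary~\ref{thm:compression}, there exists $\alpha\in\Lambda_M$ such that $\Vert T_\alpha\Vert\le\Vert T\Vert$, $\Vert S_\alpha\Vert\le\Vert S\Vert$ and both $\Id-S_\alpha T_\alpha$ and $\Id-T_\alpha S_\alpha$ have norm at most $\frac12$. Then $T_\alpha$ is an isomorphism with
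\[\Vert T_\alpha\Vert\Vert T_\alpha^{-1}\Vert\le2\Vert T\Vert\Vert S\Vert\le M,\]
contradicting Proposition~\ref{thm:quantitative}~(b).

To finish, we represent $\mathcal X$ and $\mathcal D$ as spaces of continuous functions. Let $L$ be the one-point compactification of the disjoint union of the spaces $K_M(\Lambda_M)\times\Pi(M)$ and let $\widetilde K$ be the one-point compactification of the disjoint union of the spaces $K_M(\Lambda_M)\times\Pi(M)\times\{j\}$, with $M\ge1$ and $j\in J(M)$. By Lemma~\ref{thm:topology}, $L$ and $\widetilde K$ are scattered uniform Eberlein compacta. The space $\mathcal X$ is a closed subalgebra of $C(\widetilde K)$ consisting of functions that vanish at infinity. Adding the constants we obtain a closed unital subalgebra, which is isometric to $C(K)$ for a Hausdorff continuous image $K$ of $\widetilde K$. The space $K$ is scattered and, by a theorem of Benyamini, Rudin and Wage \cite{BRW}, a Hausdorff continuous image of a uniform Eberlein compactum is again a uniform Eberlein compactum.

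We have that $C(K)$ is isomorphic to $\mathcal X\oplus\R$ and that $C(L)$ is isomorphic to $\mathcal D\oplus\R$. The elements of $\mathcal D$ that are constant on each $K_M(\Lambda_M)\times\Pi(M)$ form a complemented copy of $c_0$ and thus $\mathcal D\oplus\R$ is isomorphic to $\mathcal D$. Since $\mathcal X$ contains a complemented copy of $\mathcal D$, also $\mathcal X\oplus\R$ is isomorphic to $\mathcal X$. Hence $C(K)$ is isomorphic to $\mathcal X$ and $C(L)$ is isomorphic to $\mathcal D$.
\end{proof}

\end{section}

\end{document}
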